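\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\br}{\mathrm{Br}\,}
\newcommand{\brnr}{\mathrm{Br}_{\mathrm{nr}}}
\newcommand{\sln}{\mathrm{SL}_n}
\newcommand{\hur}{\mathrm{Hur}}
\newcommand{\gt}{\Gamma^{\mathrm{t}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}

\title{$R$-equivalence and the unramified Brauer group of homogeneous spaces over $p$-adic fields}
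\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By passing from the stabilizer to a tamely ramified finite subgroup, we study $R$-equivalence on homogeneous spaces $V=G\backslash\sln$ over a $p$-adic field. For any linear group $G$, and for $p$ larger than a constant depending only on the geometric type of $G$, two points are $R$-equivalent if and only if the unramified Brauer group does not separate them. For $G$ finite of order prime to $p$, $R$-equivalence depends only on the subgroup fixed by wild inertia. This gives, over every $p$-adic field, homogeneous spaces with constant unramified Brauer group and arbitrarily many $R$-equivalence classes.\\

Keywords: Brauer group, homogeneous spaces, $R$-equivalence, Hurwitz spaces.
\end{abstract}

\section*{Introduction}
In \cite{LA15}, Lucchini Arteche computed the algebraic part of the unramified Brauer group $\brnr V$ of a homogeneous space $V=G\backslash\sln$ with arbitrary linear stabilizer. For finite $G$ the whole group was later described in \cite{LA19}. One computes this group because one expects it to govern the rational points of $V$. Over a number field, this expectation is Colliot-Th\'el\`ene's conjecture on the Brauer--Manin obstruction. It has been proved for finite solvable stabilizers (cf. \cite{HW}, \cite{Dem}), and in general it contains the inverse Galois problem. Over a $p$-adic field $k$, the expectation takes the following form. Two points of $V(k)$ that are joined by a chain of rational curves (\emph{$R$-equivalent} points) give the same value to every element of $\brnr V$ (they are \emph{Brauer equivalent}). Does the converse hold? This local question is the subject of the present text.

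The set $V(k)/R$ is finite (cf. \cite{Kol}). The converse holds for tori, and hence for commutative stabilizers, by Colliot-Th\'el\`ene and Sansuc \cite{CTS}. Its analogue for connected linear groups is also known (cf. \cite{Gil97}, \cite{BK}). For finite non-commutative stabilizers, the results we know concern good reduction, where there is a single class. Gille \cite{Gil01} treats constant groups of order prime to $p$ (see also \cite{MB}), and Koll\'ar and Szab\'o \cite{KS} treat all varieties with smooth, separably rationally connected reduction over a large residue field. Here the stabilizer is allowed to ramify, and the answer comes from the following principle:\\

\emph{Along a rational curve joining two rational points, one can get rid of the tame ramification of the stabilizer, but never of its wild ramification.}\\

\noindent There are thus two things to understand:
\begin{enumerate}
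\item the effect of wild ramification on $R$-equivalence;
\item whether, in its absence, there is any obstruction other than the Brauer group.
\end{enumerate}

The first question has a complete answer for groups of order prime to $p$.

\begin{thm}\label{thm wild}
Let $k$ be a $p$-adic field and $G\subset\sln$ a finite $k$-group of order prime to $p$. Let $H\subset G$ be the $k$-subgroup of the points fixed by the wild inertia group of $k$. Put $V=G\backslash\sln$ and $W=H\backslash\sln$. Then the map $W(k)/R\to V(k)/R$ is bijective.
\end{thm}

We say that a finite $k$-group is \emph{tame} if its order is prime to $p$ and wild inertia acts trivially on it. The group $H$ above is tame. The next result answers the second question when the residue field is large. No solvability assumption is made.

\begin{thm}\label{thm tame}
For every integer $N\geq1$ there is a constant $q_0(N)$ with the following property. Let $k$ be a $p$-adic field whose residue field has at least $q_0(N)$ elements, and let $G\subset\sln$ be a tame finite $k$-group of order $N$. Then two $k$-points of $G\backslash\sln$ are $R$-equivalent if and only if they are Brauer equivalent.
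\end{thm}

The finite subgroups constructed in \cite{CGR} and \cite{LA15} then give the case of an arbitrary stabilizer. For a linear group $G$ with reductive quotient $L=G/R_{\mathrm u}(G)$ and a maximal torus $T\subset L$, we call $\dim T$ the \emph{rank} of $G$ and $N_L(T)/T$ its \emph{Weyl group}.

\begin{thm}\label{thm general}
For all integers $r,w$ there is a constant $p_0(r,w)$ with the following property. Let $k$ be a $p$-adic field with $p\geq p_0(r,w)$. Let $G\subset\sln$ be any $k$-subgroup, not necessarily connected, of rank $r$ and with Weyl group of order $w$. Then $R$-equivalence and Brauer equivalence coincide on $(G\backslash\sln)(k)$.
\end{thm}

Some hypothesis is needed. In the situation of Theorem \ref{thm wild}, the relevant group is $\brnr W$ rather than $\brnr V$, and the two can be very different.

\begin{thm}\label{thm example}
Let $k$ be any $p$-adic field and $r\geq1$. There is a finite nilpotent $k$-group $G$, of order prime to $p$, such that $V=G\backslash\sln$ has the following properties:
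\begin{itemize}
\item $\brnr V=\br k$;
\item all points of $V(k)$ are rationally equivalent on a smooth compactification of $V$;
\item $V(k)/R$ has at least $2^r$ elements.
\end{itemize}
\end{thm}

These results have limits. We prove nothing about the conjecture over number fields. Locally, we do not know whether the bound on the residue field in Theorem \ref{thm tame} can be removed, and we do not treat finite stabilizers of order divisible by $p$.

Several ideas are borrowed. The proof of Theorem \ref{thm wild} follows a rational curve along the Gauss valuations lying between two rational points, as Scavia, Tschinkel and Zhang do for conic bundles in \cite[Prop. 3.1]{STZ}. Wild inertia plays here the part played there by a value group of rank two. For Theorem \ref{thm tame}, we apply the Lang--Weil estimates to a geometrically irreducible space of curves, as in \cite{KS}, and our curves are equivariant under a group of roots of unity, as in \cite{TZ}. Irreducibility is obtained by the method of Conway--Parker and Fried--V\"olklein \cite{FV}, in the form given to it by Ellenberg, Venkatesh, Westerland and Wood \cite{Wood}. What has to be added is that the only obstruction to the existence of such a space over $k$ is an unramified Brauer class. This is where the $q$-norms of \cite{LA15} come in.\\

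The text is organized as follows. Section \ref{sec notation} fixes the notation and gives two lemmas. Theorem \ref{thm wild} is proved in Section \ref{sec wild}. Theorem \ref{thm tame} is proved in Section \ref{sec tame}, up to the construction of a Brauer class, which is carried out in Section \ref{sec existence}. Section \ref{sec application} contains the proofs of Theorems \ref{thm general} and \ref{thm example}. An appendix proves the variant of the Conway--Parker theorem that we need.

\section{Notation and preliminaries}\label{sec notation}
Throughout, $k$ is a finite extension of $\q_p$. We write $\cO$ for its ring of integers, $\pi$ for a uniformizer, $v$ for the valuation with $v(\pi)=1$, and $\kappa$ for the residue field, of cardinality $q$. The absolute Galois group of a field $K$ is $\Gamma_K$. A finite $k$-group is identified with the $\Gamma_k$-group of its $\bar k$-points.

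We denote by $P\subset\Gamma_k$ the wild inertia group and put $\gt=\Gamma_k/P$. For $m$ prime to $p$, fix compatible systems of primitive roots of unity $\zeta_m$ and of roots $\pi^{1/m}$, and put $\hat\z'(1)=\varprojlim\mu_m$. The group $\gt$ is topologically generated by the Frobenius element $\sigma$ that fixes the $\pi^{1/m}$ and the inertia element $\tau$ that sends $\pi^{1/m}$ to $\zeta_m\pi^{1/m}$. One has $\sigma\tau\sigma^{-1}=\tau^q$. A cocycle of $\Gamma_k$ with values in a tame group factors through $\gt$.

For $m$ prime to $p$, let $\cB_m$ be the classifying stack of $\mu_m$ over $\cO$. A unit $u$ on an $\cO$-scheme $S$ defines a morphism $(u):S\to\cB_m$, namely the torsor of its $m$-th roots. The point $(\pi)\in\cB_m(k)$ identifies $\pi_1(\cB_m)$ with the quotient of $\gt$ by the closed subgroup generated by $\tau^m$. So a tame group $G$ and a $G$-torsor over $k$ both come from $\cB_m$ as soon as $m$ is divisible by $|G|$ times the order of $\tau$ on $G$. We keep the same letters for the objects over $\cB_m$.\\

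Let $G\subset\sln$ be a $k$-subgroup and $V=G\backslash\sln$. For a field $K\supset k$, the orbits of $\sln(K)$ on $V(K)$ form the set $H^1(K,G)$, cf. \cite[I.\S5.4]{Ser}. One defines $R$-equivalence on $H^1(k,G)$ as the relation generated by identifying two rational fibres of a $G$-torsor over an open subset of $\pp^1_k$. Since $\sln$-torsors over semilocal rings are trivial and $\sln(k)/R=1$, we have
\[V(k)/R=H^1(k,G)/R.\]

For the unramified Brauer group we refer to \cite[Ch. 6]{CTSk}. It is the Brauer group of any smooth compactification, it is a birational invariant, and it is contravariant for morphisms of smooth varieties. A class $\beta\in\br V$ is unramified if and only if, for every field $F\supset k$ and every point of $V(F((t)))$, the value of $\beta$ at this point has trivial residue in $H^1(F,\q/\z)$. The residue may be tested after a regular extension of $F$, because restriction to such an extension is injective on $H^1(F,\q/\z)$.

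\begin{lem}\label{lem coprime}
Let a profinite group $\Lambda$ act on a finite group $G$ of order prime to $p$, and let $Q$ be a closed normal pro-$p$ subgroup of $\Lambda$. Then the map $H^1(\Lambda/Q,G^Q)\to H^1(\Lambda,G)$ is bijective.
\end{lem}

\begin{proof}
The conjugacy of the $p$-Sylow subgroups of $G\rtimes Q$ gives $H^1(Q,G)=1$. One concludes by inflation and restriction, cf. \cite[I.\S5.8]{Ser}.
\end{proof}

For a field $F\supset k$, a system of roots of $t$ gives a decomposition $\Gamma_{F((t))}=\hat\z(1)\rtimes\Gamma_F$. We write $\theta$ for a generator of $\hat\z(1)$ and $\mathrm{cyc}$ for the cyclotomic character.

\begin{lem}\label{lem Laurent}
Let $G'\to G$ be a surjective morphism of finite $k$-groups and let $\xi\in Z^1(F((t)),G)$.
\begin{enumerate}
\item After a regular extension of $F$, the restriction of $\xi$ to $\Gamma_F$ lifts to a cocycle $\xi'$ with values in $G'$.
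\item Given such a $\xi'$, suppose that some $g'\in G'$ above $\xi_\theta$ satisfies
\[\xi'_\gamma\,{}^\gamma g'\,{\xi'_\gamma}^{-1}=g'^{\,\mathrm{cyc}(\gamma)}\quad\forall\,\gamma\in\Gamma_F.\]
Then $\xi$ lifts to $G'$.
\end{enumerate}
\end{lem}

\begin{proof}
Embed $G$ in $\sln$ and $G'$ in $\mathrm{SL}_{n'}$. The morphism $G'\backslash(\sln\times\mathrm{SL}_{n'})\to G\backslash\sln$ has geometrically integral fibres. For the first assertion, take the function field of the fibre above an $F$-point with class $\xi|_{\Gamma_F}$. For the second, view cocycles as homomorphisms to $G'\rtimes\Gamma_k$. The condition says that $\xi'$ and $\theta\mapsto g'$ together define a homomorphism on the semidirect product $\hat\z(1)\rtimes\Gamma_F$.
\end{proof}

\section{Reduction to a tame stabilizer}\label{sec wild}
In this section $G$ is a finite $k$-group of order prime to $p$, and $H=G^P$. Let $t$ be the coordinate on $\mathbb{G}_{\mathrm m,k}$. For a non-empty open interval $J\subset\mathbb R$, let $\cA_J$ be the Berkovich annulus defined by $v(t)\in J$. For $\lambda\in\q$, let $K_\lambda$ be the completion of $k(t)$ for the Gauss valuation
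\[v_\lambda\Big(\sum a_it^i\Big)=\min_i\,(v(a_i)+i\lambda).\]
We first describe $G$-torsors over $\cA_J$ and over $K_\lambda$.

\begin{lem}\label{lem annulus}
The maps $H^1(\mathbb{G}_{\mathrm m,k},H)\to H^1(\mathbb{G}_{\mathrm m,k},G)\to H^1(\cA_J,G)$ are bijective.
\end{lem}

\begin{proof}
Over $\mathbb C_p$, a connected finite \'etale Galois cover of an annulus of degree prime to $p$ is a Kummer cover, cf. \cite[Thm. 6.3.5]{Ber}. The last two sets are therefore both equal to $H^1(\hat\z'(1)\rtimes\Gamma_k,G)$. As $P$ acts trivially on $\hat\z'(1)$, it is normal in this semidirect product, and Lemma \ref{lem coprime} applies.
\end{proof}

\begin{lem}\label{lem Gauss}
Let $\lambda\in\q$. Every $G$-torsor over $K_\lambda$ is induced by an $H$-torsor over an open subset $\Omega\subset\mathbb{G}_{\mathrm m,k}$ whose complement consists of points with $v(t)=\lambda$.
\end{lem}

\begin{proof}
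Choose a basis $\varpi,s$ of the group of monomials $\pi^it^j$ such that $v_\lambda(s)=0<v_\lambda(\varpi)$. The field $K_\lambda$ is discretely valued, with uniformizer $\varpi$ and residue field $\kappa(s)$. Let $Q\subset\Gamma_{K_\lambda}$ be its wild inertia group. The image of $Q$ in $\Gamma_k$ lies in $P$, and we claim that it equals $P$.

Indeed, let $L/k$ be a finite Galois extension. Then $L\otimes_kK_\lambda$ is the completion of $L(t)$ for the Gauss valuation, so it is a field with Galois group $\mathrm{Gal}(L/k)$ over $K_\lambda$. An element $\gamma\in P$ satisfies $v({}^\gamma a-a)>v(a)$ for all $a\in L^*$. The formula for $v_\lambda$ gives the same inequality for all non-zero polynomials over $L$, and hence for all non-zero elements of $L\otimes_kK_\lambda$. So $\gamma$ lies in the wild inertia group of this extension, which proves the claim.

We thus have $G^Q=H$. By Lemma \ref{lem coprime}, the given torsor comes from a class with values in $H$ on the group
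\[\Gamma_{K_\lambda}/Q=\hat\z'(1)\rtimes\Gamma_{\kappa(s)},\]
where the splitting is given by roots of $\varpi$. For suitable $m$ prime to $p$ and a suitable dense open subset $U_\kappa\subset\mathbb{G}_{\mathrm m,\kappa}$, the group $H$ is defined over $\cB_m$ and this class comes from $\mu_m\rtimes\pi_1(U_\kappa)=\pi_1(U_\kappa\times\cB_m)$.

Let $U\subset\mathbb{G}_{\mathrm m,\cO}$ be the complement of a finite \'etale lift of the complement of $U_\kappa$. Let $\Omega\subset\mathbb{G}_{\mathrm m,k}$ be the inverse image of $U$ under the monomial $s$. The points outside $\Omega$ have $v(s)=0$, that is $v(t)=\lambda$. Write $\pi=\varpi^as^b$ and consider the morphisms
\[\Omega\xrightarrow{\;j\;}U\times\cB_m\xrightarrow{\;f\;}\cB_m,\qquad j=(s,(\varpi)),\quad f(s,E)=E^a\cdot(s)^b.\]
Their composite is $(\pi)$, so $j^*f^*H$ is the $k$-group $H$. Our class is a torsor under $f^*H$ over $U_\kappa\times\cB_m$. Its geometric monodromy group is contained in an extension of $\mu_m$ by $H$, so it has order prime to $p$. Tame covers of $U_\kappa$ and their morphisms lift uniquely to $U$, cf. \cite[XIII.\S2]{SGA1}. The torsor therefore lifts to $U\times\cB_m$. Its pull-back under $j$ induces the given torsor over $K_\lambda$, because $s$ defines a point of $U$ over the ring of integers of $K_\lambda$ that reduces to the generic point of $U_\kappa$.
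\end{proof}

\begin{proof}[Proof of Theorem \ref{thm wild}]
By Lemma \ref{lem coprime} we may identify $H^1(k,H)$ with $H^1(k,G)$. Let $T$ be a $G$-torsor over an open subset of $\pp^1_k$ containing $0$ and $\infty$. We must show that its fibres $T_0$ and $T_\infty$ are $R$-equivalent in $H^1(k,H)$. For an $H$-torsor $E$ over a dense open subset of $\pp^1_k$, write $\langle E\rangle\in H^1(k,H)/R$ for the common class of its rational fibres.

Let $\lambda_1<\dots<\lambda_r$ be the values of $v(t)$ at the points where $T$ is not defined. They cut $\mathbb R$ into open intervals $J_0,\dots,J_r$, numbered from left to right. By Lemma \ref{lem annulus}, there are $H$-torsors $C_i$ over $\mathbb{G}_{\mathrm m,k}$ that induce $T$ over $\cA_{J_i}$. By Krasner's lemma, $T_a\cong T_0$ for $a\in k^*$ close to $0$. So $\langle C_r\rangle$ is the class of $T_0$, and likewise $\langle C_0\rangle$ is the class of $T_\infty$. It remains to see that $\langle C_{i-1}\rangle=\langle C_i\rangle$ for each $i$.

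Let $E$ be the $H$-torsor that Lemma \ref{lem Gauss} attaches to the restriction of $T$ to $K_{\lambda_i}$. The $G$-torsor induced by $E$ is isomorphic to $T$ over $K_{\lambda_i}$, and hence over a neighbourhood of the corresponding point of the Berkovich line, cf. \cite[Thm. 3.4.1]{Ber}. For small $\varepsilon>0$, such a neighbourhood contains $\cA_{(\lambda_i,\lambda_i+\varepsilon)}$ and $\cA_{(\lambda_i-\varepsilon,\lambda_i)}$. Now $E$ is defined over all of $\cA_{(\lambda_i,\infty)}$, where by Lemma \ref{lem annulus} it agrees with an $H$-torsor $C$ over $\mathbb{G}_{\mathrm m,k}$. The torsors $C$ and $C_i$ induce the same $G$-torsor over $\cA_{(\lambda_i,\lambda_i+\varepsilon)}$, so $C\cong C_i$ by the same lemma. Thus $E$ and $C_i$ have the same fibres at rational points close to $0$, which gives $\langle E\rangle=\langle C_i\rangle$. The same argument on the side of $\infty$ gives $\langle E\rangle=\langle C_{i-1}\rangle$.
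\end{proof}

\section{The case of a tame stabilizer}\label{sec tame}
We turn to Theorem \ref{thm tame}. The stabilizer of a rational point of $V$ is an inner form of $G$, and it is again tame. Taking one of the two points as base point, we are reduced to the following statement: if $y\in Z^1(k,G)$ is Brauer equivalent to the trivial cocycle and $q$ is large, then $y$ is $R$-equivalent to it.

We begin with a variant of the $q$-norm of \cite[\S2]{LA15} that takes inertia into account.

\begin{defi}\label{def norm}
Let $G$ be a tame group. An \emph{inertial class} of $G$ is an orbit of $G\rtimes\langle\tau\rangle$ acting on $G$. The bijection
\[\varphi:G\to G,\qquad\varphi(b)={}^{\sigma^{-1}}(b^q),\]
permutes the inertial classes. Let $n_b$ be the length of the $\varphi$-orbit of the class of $b$. Let $A(G)$ be the largest abelian quotient of $G$ on which $\tau$ acts trivially, written additively, and let $\bar b$ be the image of $b$ in it. The \emph{norm} of $b$ is
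\[\mathrm{Nm}(b)=\sum_{i=0}^{n_b-1}\varphi^i(\bar b)\in A(G).\]
\end{defi}

\begin{defi}\label{def state}
Let $w\in G$. A \emph{state} for $(G,w)$ is a tuple $(g_1,\dots,g_d;h)$ of elements of $G$ such that
\[g_1\cdots g_d=h\,w\,{}^\tau h^{-1}.\]
Its \emph{type} is the multiset of the inertial classes of the $g_i$. Two states are \emph{equivalent} if they are related by a sequence of the following moves and their inverses:
\begin{align*}
\text{(braid)}\quad&(\dots,g_i,g_{i+1},\dots;h)\mapsto(\dots,g_ig_{i+1}g_i^{-1},g_i,\dots;h),\\
\text{(rotation)}\quad&(g_1,\dots,g_d;h)\mapsto(g_2,\dots,g_d,{}^\tau g_1;g_1^{-1}h).
\end{align*}
\end{defi}

States describe the following Hurwitz spaces. Let $G$ be tame, let $y\in Z^1(k,G)$, and choose $m$ as in Section \ref{sec notation}, so that both are defined over $\cB_m$. Let $\mathcal C_d$ be the $\cO$-scheme that parametrizes the closed subschemes $D\subset\gm$ that are finite \'etale of degree $d$. Let $U_D\subset\pp^1$ be the complement of the inverse image of $D$ under $z\mapsto z^m$. The group $\mu_m$ acts on $U_D$, and the fixed points $0$ and $\infty$ give two sections of $[U_D/\mu_m]\to\cB_m$. We let $\hur_d(G,y)$ classify the following data:
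\begin{itemize}
\item a point $D$ of $\mathcal C_d$ and a $G$-torsor over $[U_D/\mu_m]$;
\item isomorphisms of its restrictions along $0$ and $\infty$ with the trivial torsor and with $y$, respectively.
\end{itemize}
The next lemma collects the standard properties of this space.

\begin{lem}\label{lem Hurwitz}
The space $\hur=\hur_d(G,y)$ is a finite \'etale $\mathcal C_d$-scheme. Moreover:
\begin{enumerate}
\item The connected components of $\hur_{\bar k}$ correspond to the equivalence classes of states of length $d$ for $(G,y_\tau)$, functorially in $(G,y)$.
\item The union of the components of a given $\varphi$-invariant type is stable under $\Gamma_k$.
\item Suppose that some component of $\hur_{\bar k}$ is stable under $\Gamma_k$, and that $q$ is larger than a constant depending only on $|G|$, $m$ and $d$. Then $y$ is $R$-equivalent to the trivial cocycle.
\end{enumerate}
\end{lem}

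\begin{proof}
The data have no non-trivial automorphisms. If one forgets the $\mu_m$-equivariance, they form a finite locally constant sheaf on $\mathcal C_d$, compatible with base change, because $|G|$ is prime to $p$, cf. \cite[XIII, Cor. 2.9]{SGA1}. The group $\mu_m$ acts on this sheaf, and $\hur$ is the subsheaf of fixed points.

1. Choose an isomorphism $\bar k\cong\mathbb C$ that sends each $\zeta_j$ to $\exp(2\pi i/j)$. In the coordinate $z^m$, a complex point of $\hur$ is a local system on an annulus with $d$ punctures, with prescribed restrictions to the two boundary circles. The fundamental groupoid is freely generated by the inner boundary loop $a$, loops $\gamma_1,\dots,\gamma_d$ around the punctures, and a radial path $\delta$. The outer boundary loop is $\delta^{-1}\gamma_1\cdots\gamma_d\,a\,\delta$. In $G\rtimes\langle\tau\rangle$, the two boundary loops must map to $\tau$ and $y_\tau\tau$, while $\gamma_i$ and $\delta$ map to elements $g_i$ and $h$ of $G$. This is precisely a state. The fundamental group of $\mathcal C_d(\mathbb C)$ is generated by the half-twists and by the cyclic shift that carries one puncture across $\delta$. They act by the two moves.

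2. The local monodromy at a point of $D$ is a homomorphism $\hat\z'(1)\to G$, defined up to $G\rtimes\langle\tau\rangle$. Since $\hur$ is defined using the finite \'etale $\cO$-group underlying $G$, the group $\Gamma_k$ acts on these homomorphisms through $\Gamma_\kappa$. Evaluate them at the generator $(\zeta_j)_j$. Then Frobenius acts by $b\mapsto({}^\sigma b)^{1/q}$, which is $\varphi^{-1}$.

3. The space of ordered configurations in $\gm$ has a smooth compactification over $\cO$ whose boundary is a relative normal crossings divisor. Any finite \'etale cover is tame along this boundary, whose generic points have characteristic $0$. So the geometric generic and special fibres of $\hur$ have the same connected components, again by \cite[XIII, Cor. 2.9]{SGA1}. The hypothesis thus provides a smooth, geometrically connected component of $\hur_\kappa$ of dimension $d$.

The scheme $\hur_{\bar\kappa}$ is a geometric fibre of the analogous scheme over $\z[\zeta_m,1/m]$. That scheme depends only on $m$, $d$, the abstract group $G$, its automorphism $\tau$ and the element $y_\tau$. Its fibres therefore have Betti numbers bounded in terms of $|G|$, $m$ and $d$. By the Lang--Weil--Deligne estimates, our component has a $\kappa$-point for $q$ large. This point lifts to $\cO$ by smoothness.

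Finally, pull back the corresponding torsor over $[U_D/\mu_m]$ along $(\pi)\in\cB_m(k)$. We get a $G$-torsor over an open subset of a form of $\pp^1_k$. This open subset contains the two rational points $0$ and $\infty$, and the fibres there are the trivial torsor and $y$.
\end{proof}

We now have to produce a $\Gamma_k$-stable component, with $d$ bounded in terms of $N=|G|$. Fix $G$ and $y$, and put $w=y_\tau$. Let $\cU$ be the group with generators $[g]$, for $g\in G$, and relations
\[[g][g'][g]^{-1}=[gg'g^{-1}].\]
The kernel $\cK$ of $\cU\to G$ is central and finitely generated, and $\gt$ acts on everything by functoriality. Let $\cU_\tau$ and $\cK_\tau$ be the quotients of $\cU$ and $\cK$ by the $\gt$-stable subgroup $\{u^{-1}\,{}^\tau u:u\in\cK\}$. If $C$ is the set of inertial classes of $G$, counting generators defines a homomorphism $\deg:\cU_\tau\to\z^C$.

Put $Z_0=\cK_\tau/\cK_\tau^N$ and $G_0=\cU_\tau/\cK_\tau^N$. Then $G_0$ is a tame group, and it is a central extension of $G$ by the unramified module $Z_0$. The set-theoretic section $g\mapsto[g]$ is equivariant under $G_0\rtimes\gt$.

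\begin{lem}\label{lem torsion}
An element of $\cU_\tau$ is determined by its degree and its image in $G_0$.
\end{lem}

\begin{proof}
The group $\cU^{\mathrm{ab}}$ is free abelian on the conjugacy classes of $G$, so its group of $\tau$-coinvariants is $\z^C$. The transfer $\cU^{\mathrm{ab}}\to\cK$ is the equivariant map $u\mapsto u^N$. Hence the $N$-th power map of $\cK_\tau$ factors through $\deg$. If $u\in\cK_\tau$ and $\deg(u^N)=0$, then $\deg u=0$, and so $u^N=1$.
\end{proof}

The \emph{invariant} of a state $(g_1,\dots,g_d;h)$ is
\begin{equation}\label{eq invariant}
\hat h^{-1}[g_1]\cdots[g_d]\,{}^\tau\hat h\in\cU_\tau,
\end{equation}
where $\hat h\in\cU_\tau$ is any lift of $h$. It does not depend on the lift and is preserved by both moves. Its degree is the type of the state.

The cocycle $y$ need not lift to $G_0$, so we enlarge the kernel. Put $e=N^2$. Let $k_1/k$ be the smallest unramified extension over which $Z_0$ and $\mu_e$ are constant, and let $k'/k_1$ be the unramified extension of degree $N$. The group $H^2(k_1,Z_0)$ is a sum of subgroups of the $N$-torsion of $\br k_1$, so it dies over $k'$. Let $Z=R_{k'/k}(Z_{0,k'})$, an unramified module, and let
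\[1\to Z\to\tilde G\to G\to1\]
be the push-out of $G_0$ along the inclusion $Z_0\subset Z$. The group $\tilde G$ is tame and contains $G_0$. Its exponent divides $e$, and its order is bounded in terms of $N$. By Shapiro's lemma, for any field $K\supset k$:
\begin{equation}\label{eq Shapiro}
\text{a class in $H^1(K,G)$ lifts to $\tilde G$ if and only if it lifts to $G_0$ over $K\otimes_kk'$.}
\end{equation}
In particular $y$ lifts to a cocycle $\tilde y\in Z^1(k,\tilde G)$. Put $\tilde w=\tilde y_\tau$. The Brauer group enters only through the following statement, whose proof is given in the next section.

\begin{pro}\label{pro norm}
If $y$ is Brauer equivalent to the trivial cocycle, then the image of $\tilde w$ in $A(\tilde G)$ is a sum of norms of elements of $\tilde G$.
\end{pro}

\begin{proof}[Proof of Theorem \ref{thm tame}]
Write the image of $\tilde w$ as $\sum_\nu\mathrm{Nm}(b_\nu)$. Let $\mathbf b$ be the tuple formed by the elements $\varphi^i(b_\nu)$ for $0\leq i<n_{b_\nu}$. Let $\tilde{\mathbf p}$ be a tuple made of one block $(b,\dots,b)$ of length $e$ for each $b\in\tilde G$. The types $\mathbf d$ of $\mathbf b$ and $\mathbf e$ of $\tilde{\mathbf p}$ are $\varphi$-invariant.

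\emph{For $j$ large, there are states for $(\tilde G,\tilde w)$ of type $\mathbf d+j\mathbf e$.} The product of $\mathbf b$ differs from $\tilde w$ by an element of the kernel of $\tilde G\to A(\tilde G)$. Such an element is a product of terms ${}^\epsilon b\,b^{-1}$ with $b\in\tilde G$ and $\epsilon\in\tilde G\rtimes\langle\tau\rangle$. Each term is the product of a tuple of type $\mathbf e$: in $\tilde{\mathbf p}$, replace the first entry of the block of $b$ by ${}^\epsilon b$. Appending these tuples to $\mathbf b$, followed by any number of copies of $\tilde{\mathbf p}$, we get the required states, with $h=1$.

\emph{The images in $G$ of all states of type $\mathbf d+j\mathbf e$ have the same invariant $\iota_j$.} For $b\in\tilde G$ with image $g\in G$, write $b=[g]z(b)$ with $z(b)\in Z$. The function $z$ is constant on inertial classes, because the section is equivariant and $\tilde G\rtimes\langle\tau\rangle$ acts trivially on $Z$. Let $(\tilde g_1,\dots,\tilde g_d;\tilde h)$ be a state, and let $\bar\iota\in G_0$ be the reduction of the invariant of its image. Then
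\[\tilde w=\tilde h^{-1}\tilde g_1\cdots\tilde g_d\,{}^\tau\tilde h=\bar\iota\cdot\prod_iz(\tilde g_i).\]
So $\bar\iota$ depends only on the type, and the same is true of the degree of the invariant. Lemma \ref{lem torsion} proves the assertion. By appending $\tilde{\mathbf p}$ we also see that $\iota_{j+1}=\iota_j\omega$, where $\omega=\prod_{g\in G}[g]^{e|Z|}$.

By Proposition \ref{pro CP} of the appendix, for $j$ large all states for $(G,w)$ with invariant $\iota_j$ are equivalent. Fix such a $j$, let $d$ be the corresponding length, and let $m$ be $|\tilde G|$ times the order of $\tau$ on $\tilde G$. Consider the morphism
\[\hur_d(\tilde G,\tilde y)\to\hur_d(G,y).\]
By Lemma \ref{lem Hurwitz}, the geometric components of the source of type $\mathbf d+j\mathbf e$ form a non-empty $\Gamma_k$-stable set, and they all map to a single component of the target. That component is therefore $\Gamma_k$-stable.

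The integers $m$ and $d$ can be chosen in terms of the abstract extensions $G_0$ and $\tilde G$, the permutations $\tau$ and $\varphi$ of them, and the element $\tilde w$. For given $N$ there are only finitely many such data, so $m$ and $d$ are bounded in terms of $N$. The last part of Lemma \ref{lem Hurwitz} concludes the proof.
\end{proof}

\begin{rem}
The size of $q$ is used only to find a point on a geometrically irreducible Hurwitz space over $\kappa$. To dispense with it, one would have to solve a Grunwald problem at two places of $\kappa(t)$, for arbitrary $\kappa$.
\end{rem}

\section{Existence of unramified classes}\label{sec existence}
We keep the notation of the previous section. We first check that lifting from $G$ to $\tilde G$ never requires a ramified extension.

\begin{lem}\label{lem lift}
Let $F\supset k$ be a field and $\xi\in Z^1(F((t)),G)$. After a regular extension of $F$, the cocycle $\xi$ lifts to $\tilde G$.
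\end{lem}

\begin{proof}
By Lemma \ref{lem Laurent} we may assume that $\xi|_{\Gamma_F}$ lifts to a cocycle $\xi'$ with values in $G_0$. Let $F'$ be a factor of $F\otimes_kk'$. It contains $\mu_e$, so the action of $\Gamma_{F'}$ on $G$, twisted by $\xi$, fixes $g=\xi_\theta$. By equivariance of the section, the action on $G_0$, twisted by $\xi'$, fixes $[g]$. As the exponent of $G_0$ divides $e$, the second part of Lemma \ref{lem Laurent} shows that $\xi$ lifts to $G_0$ over $F'((t))$. We conclude by \eqref{eq Shapiro}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro norm}]
Suppose that the conclusion fails. As $A(\tilde G)$ is finite, sums of norms form a subgroup. So there is a character $\chi:A(\tilde G)\to\mu_e$ that is trivial on all norms and satisfies $\chi(\tilde w)\neq1$. Here and below we also view $\chi$ as a character of $\tilde G$. We will construct a class $\beta\in\brnr V$ that separates $y$ from the trivial cocycle.

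Define a tame group $\tilde G_\chi$, with underlying group $\mu_e\times\tilde G$, by
\[{}^\tau(\zeta,b)=(\zeta,{}^\tau b),\qquad{}^{\sigma^{-1}}(\zeta,b)=\big({}^{\sigma^{-1}}(\zeta\chi(b)),{}^{\sigma^{-1}}b\big).\]
These formulas respect the relation $\sigma\tau\sigma^{-1}=\tau^q$, because $\chi$ is $\tau$-invariant. We obtain a central extension of $\tilde G$ by $\mu_e$, on which
\begin{equation}\label{eq phi}
\varphi(\zeta,b)=(\zeta\chi(b),\varphi(b)).
\end{equation}

\emph{The cocycle $\tilde y$ does not lift to $\tilde G_\chi$.} For a cocycle with values in any tame group $M$, the relation $\sigma\tau\sigma^{-1}=\tau^q$ shows that its value at $\tau$ has $\varphi$-invariant image in $A(M)$. Here $A(\tilde G_\chi)=\mu_e\times A(\tilde G)$. By \eqref{eq phi}, a lift of $\tilde y$ would force $\chi(\tilde w)=1$.

\emph{Every $\xi\in Z^1(F((t)),\tilde G)$ lifts to $\tilde G_\chi$ after a regular extension of $F$.} We may assume that $\xi|_{\Gamma_F}$ has a lift $\xi'$. Put $b=\xi_\theta$. We check the condition of Lemma \ref{lem Laurent} for the element $(1,b)$. Let $\gamma\in\Gamma_F$. Its action on $\tilde G_\chi$, twisted by $\xi'$, has the form $\sigma^i\circ\epsilon$ with $i\geq0$ and $\epsilon\in\tilde G\rtimes\langle\tau\rangle$, and then $\mathrm{cyc}(\gamma)\equiv q^i$ modulo $e$. The condition thus reads
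\[{}^\epsilon(1,b)=\varphi^i(1,b).\]
It holds in the second coordinate, since $\xi$ is a cocycle. In particular $\varphi^i(b)$ lies in the inertial class of $b$, so $n_b$ divides $i$. By \eqref{eq phi}, the first coordinate of $\varphi^i(1,b)$ is $\chi(\mathrm{Nm}(b))^{i/n_b}=1$, as required.

\emph{The extension $\tilde G_\chi$ comes from $G$.} On $Z$ the map $\varphi$ is an automorphism. If $z\in Z$ is fixed by $\varphi$, then $\bar z=\mathrm{Nm}(z)$, so $\chi(z)=1$. Hence there is a character $\rho:Z\to\mu_e$ with $\chi(z)=\rho(\varphi(z))\rho(z)^{-1}$ for all $z\in Z$. By \eqref{eq phi}, the central subgroup $\{(\rho(z),z):z\in Z\}$ of $\tilde G_\chi$ is stable under $\varphi$, and hence under $\sigma$. It is also fixed by $\tau$. The quotient of $\tilde G_\chi$ by this subgroup is a central extension of $k$-groups
\[1\to\mu_e\to G_\chi\to G\to1,\]
whose pull-back to $\tilde G$ is $\tilde G_\chi$.

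Let $\beta$ be the image of the $G$-torsor $\sln\to V$ under the resulting map
\[H^1(V,G)\to H^2(V,\mu_e)\to\br V.\]
Its value at a point over a field is zero if and only if the corresponding $G$-torsor lifts to $G_\chi$. By Lemma \ref{lem lift} and the second assertion above, the value of $\beta$ at any point of $V(F((t)))$ vanishes after a regular extension of $F$. So $\beta$ is unramified. It vanishes at the trivial cocycle. It does not vanish at $y$, since a lift of $y$ to $G_\chi$ would give a lift of $\tilde y$ to $\tilde G_\chi=\tilde G\times_GG_\chi$. This contradicts the hypothesis.
\end{proof}

\section{Applications: arbitrary stabilizers and zero-cycles}\label{sec application}
To pass to arbitrary stabilizers we use the following result, cf. \cite[\S4]{LA15}, which builds on \cite[Prop. 3.1]{CGR}. Let $L$ be a $k$-group with reductive identity component and Weyl group of order $w$. Let $T\subset L$ be a maximal torus, split by an extension of degree $d$. Then $L$ contains a finite $k$-subgroup $S$, an extension of the Weyl group by the $w^2d^2$-torsion of $T$, such that $H^1(K,S)\to H^1(K,L)$ is surjective for every field $K\supset k$.

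\begin{proof}[Proof of Theorem \ref{thm general}]
In characteristic $0$ we have a Levi decomposition $G=R_{\mathrm u}(G)\rtimes L$, and $H^1(K,L)\to H^1(K,G)$ is bijective for every $K\supset k$. Let $S\subset L$ be as above, with $d$ the degree of the minimal splitting field of $T$. As $d$ is the order of a finite subgroup of $\mathrm{GL}_r(\z)$, the order $w(wd)^{2r}$ of $S$ is at most a constant $B=B(r,w)$. Take $p_0$ larger than $B$ and than $q_0(N)$ for all $N\leq B$. For $p\geq p_0$, the prime $p$ divides neither $|S|$ nor $|\mathrm{Aut}\,S(\bar k)|$. So $S$ is tame and Theorem \ref{thm tame} applies to $W=S\backslash\sln$.

The morphism $W\to V$ is surjective on $K$-points for every $K\supset k$. Taking $K=k(V)$, we get a section $s:U\to W$ over a dense open subset $U\subset V$. Let $x,y\in V(k)$ be Brauer equivalent. After translating each of them by an element of $\sln(k)$, which does not change its $R$-equivalence class, we may assume that both lie in $U$. We have $s^*\brnr W\subset\brnr U=\brnr V$, so $s(x)$ and $s(y)$ are Brauer equivalent. They are thus $R$-equivalent on $W$, and their images $x$ and $y$ are $R$-equivalent on $V$.
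\end{proof}

For rational equivalence, neither tameness nor the size of the residue field matters.

\begin{cor}\label{cor zero-cycles}
Let $k$ be any $p$-adic field, $G$ a finite $k$-group of order prime to $p$, and $X$ a smooth compactification of $V=G\backslash\sln$. Two Brauer equivalent points $x,y\in V(k)$ become $R$-equivalent over an extension of $k$ of $p$-power degree, and they are rationally equivalent on $X$.
\end{cor}

\begin{proof}
The group $\gt$ has $p$-cohomological dimension $1$, so $\Gamma_k\cong P\rtimes\gt$. If $P_0$ is the kernel of the action of $P$ on $G$, the subgroup $P_0\rtimes\gt$ defines an extension of $p$-power degree over which $G$ is tame. After a further unramified extension of $p$-power degree, we reach a field $L$ to which Theorem \ref{thm tame} applies. The points remain Brauer equivalent over $L$, because corestriction commutes with evaluation and is injective on $\br L$. So they are $R$-equivalent over $L$, and a power of $p$ kills the class of $x-y$ in $\mathrm{CH}_0(X)$.

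On the other hand, the product of the two $G$-torsors attached to $x$ and $y$ is a finite \'etale $k$-scheme of degree $|G|^2$. Over each of its residue fields both torsors are trivial, so $x$ and $y$ are $R$-equivalent there. Hence $|G|^2$ also kills the class of $x-y$, and this class is zero.
\end{proof}

We end with the examples. The idea is to hide a commutative group with non-trivial $R$-equivalence inside a derived subgroup, where algebraic Brauer classes cannot see it.

\begin{proof}[Proof of Theorem \ref{thm example}]
Choose a prime $\ell\equiv1$ modulo $p$. The field $k_1=k(\mu_\ell)$ has a tame Galois extension with group $\Delta\cong(\z/\ell)^2$. Let $M$ be the augmentation ideal of $(\z/\ell^2)[\Delta]$. For a subgroup $\Delta'\subset\Delta$ we have
\[H^1(\Delta',M)=\hat H^0(\Delta',\z/\ell^2)=\z/|\Delta'|.\]
So $\ell$ times a generator of $H^1(\Delta,M)$ inflates to a non-zero class $\alpha\in H^1(k_1,M)$ that vanishes on every procyclic subgroup of $\Gamma_{k_1}$.

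Let $A_1$ be the Cartier dual of $M$. We view $\alpha$ as an algebraic Brauer class on a homogeneous space with stabilizer $A_1$, and its values are then given by cup product. This class is unramified by the formula of \cite[\S3]{LA15}. Indeed, for $\gamma\in\Gamma_{k_1}$, a cocycle representing $\alpha$ takes at $\gamma$ a value of the form ${}^\gamma u-u$ with $u\in M$. Such a character of $A_1$ is trivial on the elements $b$ with ${}^\gamma b=b^{\mathrm{cyc}(\gamma)}$, and these include all the $\gamma$-norms of that formula. By local duality, cup product with $\alpha$ is not zero on $H^1(k_1,A_1)$. So $H^1(k_1,A_1)/R$ has at least two elements. Put $A=(R_{k_1/k}A_1)^r$. It is a tame commutative $k$-group killed by $\ell^2$, and $H^1(k,A)/R$ has at least $2^r$ elements.

By local class field theory, there is a ramified character $\psi:\Gamma_k\to(\z/\ell^2)^*$ of order $p$. It is non-trivial on $P$, and $\psi(\gamma)-1$ is invertible whenever it is non-zero. Define
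\[G=(A\times A)\rtimes\z/\ell^2,\qquad u\cdot(a,a')=(a+ua',a'),\]
and let $\Gamma_k$ act by
\[{}^\gamma(a,a',u)=\big({}^\gamma a,\ \psi(\gamma)^{-1}\,{}^\gamma a',\ \psi(\gamma)u\big).\]
This is an $\ell$-group. The first factor $A$ is equal both to the derived subgroup of $G$ and to $G^P$. By Theorem \ref{thm wild}, $V(k)/R=H^1(k,A)/R$ has at least $2^r$ elements.

The group $G$ has an abelian normal subgroup with cyclic quotient, so $\brnr V_{\bar k}=0$ by \cite[Lem. 4.9]{Bog}. Hence $\brnr V/\br k$ is contained in the algebraic Brauer group of $V$, which is $H^1(k,\hat G)$, cf. \cite[\S1]{LA15}. The character module $\hat G$ has no non-zero $P$-invariants, so this group vanishes by Lemma \ref{lem coprime}. Thus $\brnr V=\br k$. All points of $V(k)$ are then Brauer equivalent, and Corollary \ref{cor zero-cycles} shows that they are rationally equivalent.
\end{proof}

\appendix
\section{A variant of a theorem of Conway and Parker}
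The theorem of Conway and Parker (cf. \cite[Appendix]{FV}, \cite{Wood}) classifies braid orbits of long tuples in a finite group. We need it on an annulus, in the presence of the automorphism $\tau$, and we follow the usual proof. States are those of Definition \ref{def state}, for a fixed pair $(G,w)$, and their invariant is given by \eqref{eq invariant}.

\begin{pro}\label{pro CP}
Let $c$ be a positive multiple of $|G|$, let $\omega=\prod_{g\in G}[g]^c\in\cK_\tau$, and let $\iota\in\cU_\tau$. For $j$ large enough, any two states with invariant $\iota\omega^j$ are equivalent.
\end{pro}

\begin{proof}
Let $B_g$ be the block $(g,\dots,g)$ of length $c$. Its product is $1$. Braid moves give
\[(B_g,x)\sim(x,B_g)\sim(B_{xgx^{-1}},x).\]
So a block can be moved anywhere in a state, and can be conjugated by any of the other entries, without changing anything else. Moving it to the front and rotating $c$ times replaces $B_g$ by $B_{{}^\tau g}$, again without changing the other entries or $h$.

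Let $\mathbf p$ be the concatenation of the $B_g$ for $g\in G$. Let $S_j$ be the set of equivalence classes of states with invariant $\iota\omega^j$. It is finite, since the invariant determines the length. By the remarks above, appending $\mathbf p$ defines a map $S_j\to S_{j+1}$. It is enough to prove the next two assertions.

\emph{The map $S_j\to S_{j+1}$ is surjective for $j$ large.} A state with invariant $\iota\omega^{j+1}$ has many entries in each inertial class, so some element of a given class occurs many times. Braid moves bring its occurrences to the front unchanged, while the other entries are only conjugated. Treating the classes one after another, we obtain as many blocks as we wish in each inertial class. By rotation, we then obtain as many as we wish in each conjugacy class of $G$. Set aside one block in each conjugacy class. Their entries generate $G$, since no proper subgroup meets every conjugacy class. The other blocks can now be conjugated at will, and we use them to form a copy of $\mathbf p$.

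\emph{Two states with the same invariant become equivalent after appending enough copies of $\mathbf p$.} Let $\cM$ be the monoid of tuples modulo braid moves. It has generators $[g]$ and relations $[g][g']=[gg'g^{-1}][g]$. The element $\mathbf p$ is central, is fixed by $\tau$, and is divisible by every generator. Hence $\cU=\cM[\mathbf p^{-1}]$. In particular, two elements of $\cM$ with the same image in $\cU$ become equal after multiplication by a power of $\mathbf p$.

Let $(u;h)$ and $(u';h')$ be states with the same invariant, where $u,u'\in\cM$. By the definition of $\cU_\tau$, there is an $x\in\cU$ above $hh'^{-1}$ such that $u'=x^{-1}u\,{}^\tau x$ in $\cU$. Multiplying $x$ by a power of $\mathbf p$, we may assume that it comes from $\cM$. For $i$ large we can write $u\mathbf p^i=xu_1$ in $\cM$. Rotating the entries of $x$ one by one gives
\[(u\mathbf p^i;h)\sim(u_1\,{}^\tau x;h').\]
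The elements $u_1\,{}^\tau x$ and $u'\mathbf p^i$ have the same image in $\cU$. They therefore become equal in $\cM$ after appending further copies of $\mathbf p$, which concludes the proof.
\end{proof}

\end{document}
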